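\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Monotone Martingale Transport Plans\\ without Integrability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the martingale version of Brenier's theorem on the line with no moment condition on the marginals and no growth condition on the performance function. Any two probability measures admit at most one left-monotone martingale coupling, and we determine exactly when there is one. Under the strict martingale Spence--Mirrlees condition, whenever the transport problem is well defined and has a finite value, a coupling is optimal if and only if it is left-monotone. Even if there is no optimizer, all maximizing sequences converge to an explicit coupling which depends only on the marginals.
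\end{abstract}

\section{Introduction}

Brenier's theorem \cite{Br91} identifies the solution of the quadratic transport problem as the unique monotone transport map. McCann \cite{Mc95} showed that this map exists and is unique without any moment condition on the marginals.

Transport problems with a martingale constraint were introduced in robust finance \cite{HoNe12,BeHePe13,GaHeTo14}. On the line, the part of Brenier's map is played by the left-monotone, or left-curtain, coupling of Beiglb\"ock and Juillet \cite{BeJu16}. Henry-Labord\`ere and Touzi \cite{HeTo16} proved its optimality under the martingale Spence--Mirrlees condition $c_{xyy}>0$, for marginals of a particular structure. Beiglb\"ock, Henry-Labord\`ere and Touzi \cite{BeHeTo17} removed the structural conditions and gave a short proof of uniqueness. They assume finite first moments and a bound $c(x,y)\le a(x)+b(y)$ with integrable $a$ and $b$. Nutz and Stebegg \cite{NuSt18} removed the smoothness of $c$, under a two-sided bound of this kind. The theory has since been extended to several periods \cite{NuStTa20} and to other orderings of the initial mass \cite{BeJu21}, again for integrable marginals.

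In this paper we remove both the moment condition and the bound on $c$. Neither is needed to pose the problem, since the martingale constraint only involves conditional means. Martingale couplings of non-integrable laws have recently been studied by C\^ot\'e, Hu and Wang \cite{CoHuWa26}, who extend Strassen's theorem to this setting. The transport problem behaves differently there. The set of martingale couplings need not be closed, a law may have non-trivial martingale couplings with itself, and a smooth $c\le0$ with $c_{xyy}>0$ may have no optimizer.

We show that uniqueness of the left-monotone coupling holds for all marginals (Theorem~\ref{thm:unique}), and we give a necessary and sufficient condition for its existence (Theorem~\ref{thm:exist}). Our main result, Theorem~\ref{thm:main}, states that optimality and left-monotonicity are equivalent as soon as the value of the problem is well defined and finite. In particular, the marginals alone decide whether a finite value is attained. If the second marginal has at least one integrable tail, the left-monotone coupling is optimal for infinite values as well. Examples at the end of the paper show that the remaining hypotheses cannot be dropped.

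Our description of the coupling adapts the convex hull formula of Beiglb\"ock, Hobson and Norgilas \cite{BeHoNo22,HoNo22}. Bayraktar and Norgilas \cite{BaNo24} observed that this formula defines a coupling for integrable marginals which are not in convex order. We show that it does so for all marginals, and that the result is continuous for the weak topology; this extends the Wasserstein continuity proved by Juillet \cite{Ju16}. For integrable marginals, large values of $c$ can be controlled through the duality theory of \cite{BeNuTo17}. That theory does not cover our setting, and we replace it by a direct argument (Proposition~\ref{prop:UI}).

\section{Martingale optimal transport}

Let $X,Y$ be the coordinates on $\Omega:=\R\times\R$. For a finite measure $\rho$ on $\Omega$ we denote the marginals by $\rho^X,\rho^Y$, and we write $\rho(dx,dy)=\rho^X(dx)\rho_x(dy)$ and $\rho[f]:=\int f\,d\rho$. We call $\rho$ a \emph{martingale measure} if $\rho_x$ has a finite first moment and mean $x$ for $\rho^X$-a.e.\ $x$. Finite sums and non-negative differences of martingale measures are martingale measures.

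Let $\Pc_\R$ be the set of all probability measures on $\R$. For $\mu,\nu\in\Pc_\R$, let $\Pc(\mu,\nu)$ be the set of their couplings and $\Mc(\mu,\nu)$ the subset of martingale measures. By scaling, our results also apply to pairs of finite measures of equal mass.

A Borel function $c:\Omega\to\R$ is \emph{admissible} if $\P[c^+]\wedge\P[c^-]<\infty$ for every $\P\in\Mc(\mu,\nu)$. This is exactly what is needed to define the martingale transport problem
\[
 \mathbf P(c):=\sup_{\P\in\Mc(\mu,\nu)}\P[c]\in[-\infty,\infty].
\]

For a finite measure $\alpha$ on $\R$ we denote the distribution function by $F_\alpha$, and we set
\[
 u^\pm_\alpha(z):=\int(y-z)^\pm\,\alpha(dy).
\]
The right (resp.\ left) tail of $\alpha$ is \emph{integrable} if $u^+_\alpha$ (resp.\ $u^-_\alpha$) is finite; otherwise this function is identically $+\infty$. For measures of equal mass we write $\mu\preceq\nu$ if $u^+_\mu\le u^+_\nu$ and $u^-_\mu\le u^-_\nu$. This is the convex order; see \cite[Theorem 1]{CoWa25} for the non-integrable case.

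The \emph{potential} of a martingale measure $\rho$ is
\[
 L^\rho(z):=\rho\big[(Y-z)^+\1_{\{X\le z\}}+(Y-z)^-\1_{\{X>z\}}\big]=\int\ell_x(z)\,\rho^X(dx),
\]
where $\ell_x:=u^+_{\rho_x}-u^+_{\delta_x}=u^-_{\rho_x}-u^-_{\delta_x}$. It is additive in $\rho$. We denote by $L^\rho_t$ and $L^\rho_{t-}$ the potentials of the restrictions of $\rho$ to $\{X\le t\}$ and $\{X<t\}$.

The function $\ell_x$ is non-negative, is monotone on each side of $x$, vanishes at $\pm\infty$, and has derivative $F_{\rho_x}-F_{\delta_x}$. The set $I_x:=\{\ell_x>0\}$ is the interior of the convex hull of $\supp\rho_x$. Hence
\begin{gather}
 u^\pm_{\rho^Y}=u^\pm_{\rho^X}+L^\rho,\label{eq:uL}\\
 \text{either }L^\rho\equiv\infty,\text{ or $L^\rho$ is Lipschitz and }(L^\rho)'=F_{\rho^Y}-F_{\rho^X}\text{ a.e.},\label{eq:L'}\\
 I_x\subset\{L^\rho>0\}\quad\text{for $\rho^X$-a.e.\ }x.\label{eq:I}
\end{gather}
For \eqref{eq:I}, fix a countable dense subset of $\{L^\rho=0\}$, and note that the open set $I_x$ misses it for a.e.\ $x$.

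We shall also use the classical decomposition into two-point laws. For a triple $\xi=(a,x,b)$ with $a<x<b$ or $a=x=b$, let $\beta_\xi$ be the martingale probability measure on $\{x\}\times\{a,b\}$. Every martingale measure can be written as
\begin{equation}\label{eq:two}
 \rho=\int\beta_\xi\;\Xi(d\xi).
\end{equation}
Indeed, let $x$ have law $\rho^X$ under $\Xi$, and give $(a,b)$ the conditional law
\[
 \rho_x(\{x\})\,\delta_{(x,x)}+\frac{b-a}{\ell_x(x)}\,\1_{\{a<x<b\}}\,\rho_x(da)\rho_x(db),
\]
the second term being absent if $\rho_x=\delta_x$. The laws of $a$ and $b$ under $\Xi$ are absolutely continuous with respect to $\rho^Y$, and $(a,b)\subset I_x$ holds $\Xi$-a.e.

\section{Monotone transport plans}

The first definition is from \cite{BeJu16}. The second is the condition of \cite{HeTo16} in the derivative-free form of \cite{NuSt18}.

\begin{Definition}
A martingale measure is left-monotone if it is concentrated on a Borel set $\Gamma$ containing no three points $(x,y_0),(x,y_1),(x',y')$ with $x<x'$ and $y_0<y'<y_1$.
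\end{Definition}

\begin{Definition}
A Borel function $c:\Omega\to\R$ satisfies the (strict) martingale Spence--Mirrlees condition if $c(x',\cdot)-c(x,\cdot)$ is (strictly) convex whenever $x<x'$.
\end{Definition}

From the integrable theory we use only the following result, due to Strassen \cite{St65} and to Beiglb\"ock and Juillet \cite{BeJu16}; see also \cite[Theorem 3.3]{BeHeTo17}.

\begin{Theorem}\label{thm:classical}
If $\mu\preceq\nu$ have finite first moments, then $\Mc(\mu,\nu)$ is non-empty and contains a left-monotone plan.
\end{Theorem}

Now let $\mu,\nu\in\Pc_\R$ be arbitrary. Put $\bar x:=\sup\supp\mu\le\infty$, $m_t:=\mu((t,\infty))$, $T:=\{t<\bar x:\mu(\{t\})=0\}$, and
\[
 D(z):=\int_0^z(F_\nu-F_\mu)(y)\,dy,\qquad
 E_t(z):=D(z)+\int_{(t,\infty)}(z-x)^+\mu(dx).
\]
These functions are finite. The derivative $E_t'(z)=F_\nu(z)-F_\mu(z\wedge t)$ tends to $0$ at $-\infty$ and to $m_t$ at $+\infty$. So for $t<\bar x$ and $p\in(0,m_t)$ we may define
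\[
 q_t(p):=\text{the smallest minimizer of }z\mapsto E_t(z)-pz.
\]
The sets of minimizers are ordered increasingly in $p$, hence all but countably many of them are singletons. Let $\eta_t$ be the image under $q_t$ of Lebesgue measure on $(0,m_t)$. Let $H_t$ be the largest convex minorant of $E_t$, and set
\[
 G_t:=E_t-H_t\ge0.
\]
The slopes of $H_t$ lie in $[0,m_t]$, and $p$ is a subgradient of $H_t$ at the contact point $q_t(p)$. Therefore
\begin{equation}\label{eq:H}
 H_t'=F_{\eta_t}\ \text{a.e.},\qquad G_t=0\ \text{on }\supp\eta_t .
\end{equation}

\begin{Theorem}[Uniqueness]\label{thm:unique}
For all $\mu,\nu\in\Pc_\R$ there is a unique $\P^{\mu,\nu}\in\Pc(\mu,\nu)$ with
\begin{equation}\label{eq:def}
 \P^{\mu,\nu}[X>t,\,Y\in\cdot\,]=\eta_t\qquad\text{for all }t\in T.
\end{equation}
The map $(\mu,\nu)\mapsto\P^{\mu,\nu}$ is weakly continuous. A plan in $\Mc(\mu,\nu)$ is left-monotone if and only if it equals $\P^{\mu,\nu}$.
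\end{Theorem}

\begin{Theorem}[Existence]\label{thm:exist}
Let $\mu,\nu\in\Pc_\R$. Then $\Mc(\mu,\nu)$ contains a left-monotone plan if and only if the following three conditions hold:
\begin{enumerate}
\item[\rm(i)] $\mu\preceq\nu$;
\item[\rm(ii)] $\liminf_{z\to-\infty}D(z)=\inf_\R D$, the value $-\infty$ being allowed;
\item[\rm(iii)] if $\bar x$ is an atom of $\mu$, then the right tail of $\nu$ is integrable.
\end{enumerate}
If the left tail of $\nu$ is integrable, then {\rm(i)} implies {\rm(ii)} and {\rm(iii)}.
\end{Theorem}

\begin{Theorem}[Optimality]\label{thm:main}
Let $\mu,\nu\in\Pc_\R$ with $\Mc(\mu,\nu)\ne\emptyset$, and let $c$ be admissible and satisfy the martingale Spence--Mirrlees condition.
\begin{enumerate}
\item[\rm(a)] If the condition is strict and $\mathbf P(c)\in\R$, then every maximizing sequence converges weakly to $\P^{\mu,\nu}$.
\item[\rm(b)] If $\mathbf P(c)<\infty$, or if at least one tail of $\nu$ is integrable, then the left-monotone plan is optimal whenever it exists.
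\end{enumerate}
In particular, under the assumptions of {\rm(a)}, a plan in $\Mc(\mu,\nu)$ is optimal if and only if it is left-monotone. There is then exactly one optimizer if {\rm(ii)} and {\rm(iii)} hold, and none otherwise.
\end{Theorem}

The next three sections prove these theorems in turn.

\section{Uniqueness of the left-monotone transference plan}

We first express left-monotonicity through potentials.

\begin{Lemma}\label{lem:crit}
Let $\P\in\Mc(\mu,\nu)$. If $\P$ is left-monotone, then for every $t\in\R$
\begin{equation}\label{eq:crit}
 L^\P_t(Y)=0\quad\P\text{-a.s.\ on }\{X>t\},
\end{equation}
and $L^\P_{t-}(Y)=0$ a.s.\ on $\{X\ge t\}$. Conversely, if \eqref{eq:crit} holds for all $t\in T$, then $\P$ is left-monotone.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be as in the definition. For $\mu$-a.e.\ $x$ the section $\Gamma_x$ carries $\P_x$, so each point of $I_x$ lies strictly between two points of $\Gamma_x$. If $(x',y')\in\Gamma$, then $\ell_x(y')=0$ for all such $x<x'$. This gives the first two claims.

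For the converse, let $Q\subset T$ be countable and dense in $(-\infty,\bar x)$. By \eqref{eq:I} there is a Borel set $A\subset(-\infty,\bar x]$ with $\mu(A)=1$ such that $I_x\subset\{L^\P_t>0\}$ whenever $x\in A$, $t\in Q$ and $x\le t$. Then $\P$ is concentrated on
\[
 \Gamma:=\big\{(x,y):\ x\in A,\ y\in\supp\P_x,\ L^\P_t(y)=0\text{ for all }t\in Q\cap(-\infty,x)\big\}.
\]
Given $(x,y_0),(x,y_1),(x',y')\in\Gamma$ with $x<x'$, pick $t\in Q\cap(x,x')$. The function $L^\P_t$ is positive on $(y_0,y_1)$ and vanishes at $y'$.
\end{proof}

\begin{Proposition}\label{prop:formula}
Let $\P\in\Mc(\mu,\nu)$ and $t<\bar x$. Then $L^\P_t\ge G_t$. If $\P$ is left-monotone, then $L^\P_t=G_t$ and $\P[X>t,Y\in\cdot\,]=\eta_t$.
\end{Proposition}

\begin{proof}
We may assume that $L^\P_t$ is finite; for left-monotone $\P$ this holds by \eqref{eq:crit} and \eqref{eq:L'}. Put $\eta:=\P[X>t,Y\in\cdot\,]$ and $h:=E_t-L^\P_t$. By \eqref{eq:L'} we have $h'=F_\eta$. So $h$ is a convex minorant of $E_t$, and $L^\P_t\ge G_t$.

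If $\P$ is left-monotone, then $h=E_t$ on $\supp\eta$ by \eqref{eq:crit}. For $p\in(0,m_t)$, the smallest $q$ with $F_\eta(q)\ge p$ belongs to $\supp\eta$ and minimizes $h(z)-pz$. Hence it minimizes $E_t(z)-pz$, and so it equals $q_t(p)$ for a.e.\ $p$. Thus $\eta=\eta_t$, and $h=H_t$ by \eqref{eq:H}.
\end{proof}

\begin{Lemma}\label{lem:stab}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, and let $t\in T$. With the obvious notation, $\eta^n_t\to\eta_t$ weakly and $G^n_t\to G_t$ pointwise.
\end{Lemma}

\begin{proof}
We have $m^n_t\to m_t$, and $E^n_t\to E_t$ locally uniformly. Fix $p\in(0,m_t)$ such that $E_t(z)-pz$ has a unique minimizer. By tightness there is $R$ such that, for large $n$, $(E^n_t)'<p$ on $(-\infty,-R)$ and $(E^n_t)'>p$ on $(R,\infty)$. So $q^n_t(p)$ stays bounded, and it converges to $q_t(p)$. This proves the first claim. The second follows from
\[
 H^n_t(z)=E^n_t\big(q^n_t(p)\big)+\int_{q^n_t(p)}^zF_{\eta^n_t}(y)\,dy.\qedhere
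\]
\end{proof}

\begin{Proposition}\label{prop:constr}
Formula \eqref{eq:def} defines a unique $\P^{\mu,\nu}\in\Pc(\mu,\nu)$, which is weakly continuous in $(\mu,\nu)$. Let $s<t$ be in $T$, and let $\rho$ be the restriction of $\P^{\mu,\nu}$ to $\{s<X\le t\}$. Then $\rho^Y$ has a finite first moment, and
\begin{equation}\label{eq:kappa}
 G_t-G_s=u^\pm_{\rho^Y}-u^\pm_{\rho^X}+\kappa^\pm,\qquad
 \kappa^\pm:=\lim_{z\to\pm\infty}(G_t-G_s)(z)\in[0,\infty).
\end{equation}
If the restriction of $\P^{\mu,\nu}$ to $\{X\le t\}$ is a martingale measure, its potential is at most $G_t$.
\end{Proposition}

\begin{proof}
Compactly supported pairs in convex order are weakly dense among all pairs. Indeed, take bounded random variables $X,Y$, and replace $Y$ by $Y+(X-Y)/\eps$ on an independent event of probability $\eps$. The result is a bounded martingale.

Choose such pairs $(\mu_n,\nu_n)\to(\mu,\nu)$, and left-monotone $\P_n\in\Mc(\mu_n,\nu_n)$. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:stab}, every weak limit point of $(\P_n)$ satisfies \eqref{eq:def}. Moreover $G_t-G_s=\lim_n(L^{\P_n}_t-L^{\P_n}_s)\ge0$. A coupling is determined by the measures in \eqref{eq:def} for $t$ in any dense subset of $T$. This gives uniqueness, and continuity follows from Lemma~\ref{lem:stab} and tightness.

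By \eqref{eq:H}, the function $g:=G_t-G_s$ has derivative $F_{\rho^Y}-F_{\rho^X}$. For $z'<z\wedge s$ we obtain
\[
 \int_{z'}^zF_{\rho^Y}(y)\,dy=u^-_{\rho^X}(z)+g(z)-g(z').
\]
Let $z'\to-\infty$. Since $g\ge0$, we find that $u^-_{\rho^Y}$ is finite and that \eqref{eq:kappa} holds with the lower sign. The upper sign is symmetric. In the martingale case, \eqref{eq:uL} and \eqref{eq:kappa} give $L^\rho\le G_t$, and we let $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Only the last assertion remains. A left-monotone plan equals $\P^{\mu,\nu}$ by Proposition~\ref{prop:formula}. If $\P=\P^{\mu,\nu}$ is a martingale measure, then $L^\P_t\le G_t$ for $t\in T$. By \eqref{eq:H} this implies \eqref{eq:crit}, so $\P$ is left-monotone.
\end{proof}

\begin{Remark}
The barrier interpretation of \cite{BeHeTo17} carries over. Let $\mu$ have no atoms and let $\P\in\Mc(\mu,\nu)$ be left-monotone. The non-empty closed sets $Z_t:=\{G_t=0\}=\{L^\P_t=0\}$ decrease in $t<\bar x$. So for $x$ outside a countable set, all the functions $t\mapsto\operatorname{dist}(z,Z_t)$ are continuous at $x$. Applying \eqref{eq:crit} for rational $t<x$ and \eqref{eq:I} for rational $t>x$, we get $\P_x(Z_x)=1$ and $I_x\cap Z_x=\emptyset$ for $\mu$-a.e.\ $x$. Hence $\P$ is the law of $(B_0,B_\tau)$, where $B$ is a Brownian motion with $B_0\sim\mu$ and $\tau:=\inf\{r\ge0:B_r\in Z_{B_0}\}$.
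\end{Remark}

\section{Existence of the left-monotone transference plan}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Necessity.} Let $\P\in\Mc(\mu,\nu)$ be left-monotone, and write $L_t:=L^\P_t$. Condition (i) follows from \eqref{eq:uL}. If $\bar x$ is an atom, then $\P_{\bar x}$ charges $[\bar x,\infty)$, so Lemma~\ref{lem:crit} gives $z\ge\bar x$ with $L_{\bar x-}(z)=0$. Then $u^+_\nu(z)=\mu(\{\bar x\})\,u^+_{\P_{\bar x}}(z)<\infty$, which is (iii).

For (ii), fix $t$ with $\mu([t,\infty))>0$. The function $L_{t-}$ has a zero, so $L_{t-}$ and $L_t$ are finite. We claim that
\begin{equation}\label{eq:liminfL}
 \liminf_{z\to-\infty}L_t(z)=0.
\end{equation}
This is clear if $\supp\nu$ is bounded below, so assume that it is not. For $s<t$ we know that $L_s=0$ on $\supp\eta_s$. Also $L_t-L_s=\int_{(s,t]}\ell_x\,\mu(dx)$ vanishes at $-\infty$, by dominated convergence. So \eqref{eq:liminfL} holds if $\supp\eta_s$ is unbounded below for some $s<t$. Otherwise put $z_s:=\min\supp\eta_s$. Then $\ell_x(z_s)=0$ for a.e.\ $x>s$, so that $L_t(z_s)=0$. As $s\to-\infty$ we have $\eta_s\uparrow\nu$, hence $z_s\to-\infty$. This proves \eqref{eq:liminfL}.

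The function $E_t-L_t$ is non-decreasing, and $E_t=D$ on $(-\infty,t]$. Thus $E_t(z)\ge D(z')-L_t(z')$ for $z'\le z\wedge t$, and \eqref{eq:liminfL} yields $E_t(z)\ge\liminf_{-\infty}D$. The infimum of $E_t(z)$ over the permitted $t$ is $D(z)$, and (ii) follows.

\smallskip
\emph{Sufficiency.} Assume (i)--(iii). By Theorem~\ref{thm:unique} we must show that $\P:=\P^{\mu,\nu}$ is a martingale measure. We first prove that, for $t\in T$,
\begin{equation}\label{eq:liminfG}
 \liminf_{z\to-\infty}G_t(z)=\liminf_{z\to+\infty}G_t(z)=0.
\end{equation}
Since $E_t\ge D$ with equality on $(-\infty,t]$, condition (ii) gives $\liminf_{-\infty}E_t=\inf E_t$. If this value is finite, we use $G_t\le E_t-\inf E_t$. If it is $-\infty$, then the zeros $q_t(p)$ of $G_t$ tend to $-\infty$ as $p\downarrow0$, because a finite limit would minimize $E_t$.

At $+\infty$ consider $\tilde E(z):=E_t(z)-m_tz$, whose derivative is $\mu((z,t])-\nu((z,\infty))$. If the right tail of $\nu$ is not integrable, then $\tilde E(+\infty)=-\infty$. Otherwise $\tilde E$ equals $u^+_\nu-u^+_{\mu|_{(-\infty,t]}}$ up to a constant, and this function is non-negative by (i) and vanishes at $+\infty$. In both cases $\tilde E(+\infty)=\inf\tilde E$, and the same argument with $p\uparrow m_t$ completes the proof of \eqref{eq:liminfG}.

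As $G_s\ge0$, it follows that $\kappa^+=\kappa^-=0$ in \eqref{eq:kappa}. Subtracting the two identities there gives $\P[(Y-X)\1_{\{s<X\le t\}}]=0$ for all $s<t$ in $T$. Hence the restriction $\rho$ of $\P$ to $\{X<\bar x\}$ is a martingale measure.

It remains to treat an atom at $\bar x$. By (iii) and (i), $\Lambda:=u^+_\nu-u^+_\mu$ is then finite and non-negative. It vanishes at $+\infty$ and has derivative $D'$, so $\Lambda=D-\inf D$. For $t\in T$, Proposition~\ref{prop:constr} gives $L^\rho_t\le G_t\le E_t-\inf D$, and the right side equals $\Lambda$ on $(-\infty,t]$. Thus $L^\rho\le\Lambda$ on $(-\infty,\bar x)$. For $z<\bar x$, \eqref{eq:uL} shows that
\[
 \mu(\{\bar x\})\int(y\vee z-\bar x)\,\P_{\bar x}(dy)=\Lambda(z)-L^\rho(z)\in[0,\Lambda(z)].
\]
By (ii), $\liminf_{-\infty}\Lambda=0$. By monotone convergence, $\P_{\bar x}$ is integrable with mean $\bar x$.

\smallskip
Finally, assume (i) and let the left tail of $\nu$ be integrable. Up to a constant, $D$ equals $u^-_\nu-u^-_\mu$, which is non-negative and vanishes at $-\infty$. This gives (ii). If $\bar x<\infty$, then $u^-_\mu(z)\le u^-_\nu(z)$ reads $\int y\wedge z\,\nu(dy)\le\int x\,\mu(dx)$ for $z\ge\bar x$. This gives (iii).
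\end{proof}

We shall need a form of Strassen's theorem without moments. Such a theorem is due to C\^ot\'e, Hu and Wang \cite{CoHuWa26}, who allow conditioning on a $\sigma$-field larger than $\sigma(X)$ and show that $\sigma(X)$ suffices when $\nu$ has an integrable tail. We derive the form required here for completeness, and do not claim it as new.

\begin{Corollary}\label{cor:strassen}
Let $\mu\preceq\nu$. If $\nu$ has an integrable tail, or if $\supp\mu$ is infinite, then $\Mc(\mu,\nu)\ne\emptyset$.
\end{Corollary}

\begin{proof}
The first case follows from Theorem~\ref{thm:exist}, after a reflection if necessary. Suppose that neither tail of $\nu$ is integrable, and write $\mu=\sum_{k\ge1}\mu|_{A_k}$ with infinitely many disjoint bounded Borel sets of positive measure. Let $\nu_0:=\nu$, and suppose that $\nu_{k-1}$ has mass $\sum_{j\ge k}\mu(A_j)$ and no integrable tail.

Add to $\mu|_{A_k}$ a uniform measure on an interval to the right of $A_k$, so as to reach the mass of $\nu_{k-1}$. This measure and $\nu_{k-1}$ satisfy (i)--(iii), with $D(-\infty)=-\infty$. Let $\rho_k$ be the restriction of their left-monotone plan to $\{X\in A_k\}$. By Proposition~\ref{prop:constr}, $\rho_k^Y$ has a finite first moment, so the induction continues with $\nu_k:=\nu_{k-1}-\rho_k^Y$. The mass of $\nu_k$ tends to zero, and $\sum_k\rho_k\in\Mc(\mu,\nu)$.
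\end{proof}

\section{Optimality of the left-monotone transference plan}

Throughout this section $\Mc(\mu,\nu)\ne\emptyset$, and $c$ is as in Theorem~\ref{thm:main}. For $s\le t$, let $\gamma_{s,t}$ be the second derivative, as a measure, of the convex function $c(t,\cdot)-c(s,\cdot)$.

We shall improve a given plan by rearranging larger and larger compact parts of it. The gain is estimated in the following quantitative form of the comparison by shadows of \cite{BeJu16,Ju16}.

\begin{Lemma}\label{lem:gain}
Let $\rho$ be a martingale measure on a product $A\times B$ of compact sets on which $c$ is bounded. Let $\rho^*$ be the left-monotone measure with the same marginals. Then
\[
 W(r,z):=\int_{-\infty}^z(\rho-\rho^*)[X\le r,\,Y\le y]\,dy\ \ge\ 0,
\]
and for all $s<t$ and all compact intervals $J$,
\[
 \rho^*[c]-\rho[c]\ \ge\ \gamma_{s,t}(J)\inf_{[s,t]\times J}W .
\]
\end{Lemma}

\begin{proof}
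By \eqref{eq:uL}, $W(r,\cdot)=L^\rho_r-L^{\rho^*}_r$. This is zero if $\rho[X>r]=0$, and non-negative otherwise by Proposition~\ref{prop:formula}.

Let $(-R,R)$ contain $A$, $B$, $J$ and $[s,t]$. Restrict the measures $\gamma$ to $[-R,R]$, and put $\lambda:=\gamma_{-R,R}$. There is a Borel function $w:[-R,R]^2\to[0,1]$, non-decreasing in its first variable, such that $\gamma_{-R,x}=w(x,\cdot)\lambda$ for every $x$. To construct it, choose ordered versions of the densities for $x$ in a countable dense set $Q$ which contains $-R$ and the jump points of $x\mapsto\gamma_{-R,x}([-R,R])$. Then take the supremum over $Q\cap[-R,x]$.

The function $c(-R,\cdot)$ is bounded on $B$, since it differs from $c(x,\cdot)$, $x\in A$, by a continuous function. Subtracting it from $c$ does not change $\rho^*[c]-\rho[c]$. Let $\ell_x,\ell^*_x$ be associated with $\rho,\rho^*$. Two integrations by parts in $y$, and then $L^\rho=L^{\rho^*}$, give
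\begin{align*}
 \rho^*[c]-\rho[c]
 &=\int\rho^X(dx)\int(\ell^*_x-\ell_x)(z)\,w(x,z)\,\lambda(dz)\\
 &=\int\lambda(dz)\int_0^1dv\int_{\{x:\,w(x,z)\le v\}}(\ell_x-\ell^*_x)(z)\,\rho^X(dx).
\end{align*}
The innermost integral runs over an initial segment of $[-R,R]$. So it equals $W(r,z)$ or $W(r-,z)$ for some $r$, and it is non-negative. If $z\in J$ and $w(s,z)\le v<w(t,z)$, the segment contains $s$ but not $t$, and the integral is at least $\inf_{[s,t]\times J}W$. These pairs $(z,v)$ have measure $\gamma_{s,t}(J)$.
\end{proof}

As observed in \cite{NuSt18}, the Spence--Mirrlees condition forces some continuity. The map $x\mapsto c(x,\cdot)-c(0,\cdot)$ is Borel with values in the Polish space $C(\R)$. Apply Lusin's theorem to this map and to $c(0,\cdot)$. We obtain increasing compact sets $A_k,B_k$ with $\mu(A_k)\to1$ and $\nu(B_k)\to1$ such that $c$ is continuous on $K_k:=A_k\times B_k$.

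Given $\P\in\Mc(\mu,\nu)$, define its \emph{truncation} $\rho_k$ by keeping in \eqref{eq:two} only the triples with $x\in A_k$ and $a,b\in B_k$. Then $\rho_k$ is a martingale measure on $K_k$, and $\rho_k\uparrow\P$. Set
\[
 \P^{(k)}:=\P-\rho_k+\rho_k^*\in\Mc(\mu,\nu).
\]
Lemma~\ref{lem:gain} and the continuity in Theorem~\ref{thm:unique} show that
\begin{equation}\label{eq:rearr}
 \P^{(k)}[c]\ge\P[c],\qquad\text{and}\qquad \rho_k^*\to\P^{\mu,\nu},\quad\P^{(k)}\to\P^{\mu,\nu}\quad\text{weakly}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)}]
Let $(\P_n)$ be a maximizing sequence. As $\Pc(\mu,\nu)$ is compact, we may assume $\P_n\to\Q$, and we must show $\Q=\P^{\mu,\nu}$. Choose $k_n$ such that $\P_n^{(k_n)}\to\P^{\mu,\nu}$. Let $\Phi_n$ and $\Phi$ be the joint distribution functions of the signed measures $\P_n-\P_n^{(k_n)}$ and $\Q-\P^{\mu,\nu}$, and put $W_n(r,z):=\int_{-\infty}^z\Phi_n(r,y)\,dy$.

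The gains $\P_n^{(k_n)}[c]-\P_n[c]$ tend to zero. By strict convexity, $\gamma_{s,t}(J)>0$ for every non-degenerate rectangle $[s,t]\times J$. So Lemma~\ref{lem:gain} shows that $W_n\ge0$, and that the infimum of $W_n$ over any such rectangle tends to zero.

Fix $z\in\R$ and $t$ with $\mu(\{t\})=0$. A diagonal argument gives $(t_n,z_n)\to(t,z)$ with $W_n(t_n,z_n)\to0$. Since $\Phi_n(t_n,y)\to\Phi(t,y)$ whenever $\nu(\{y\})=0$, we get for every $z'\in\R$
\[
 \int_z^{z'}\Phi(t,y)\,dy=\lim_n\big(W_n(t_n,z')-W_n(t_n,z_n)\big)\ge0.
\]
Exchanging $z$ and $z'$ shows that all these integrals vanish. Hence $\Phi=0$ by right-continuity.
\end{proof}

For part (b) we must pass to the limit in \eqref{eq:rearr} with no bound on $c$. The idea is that a martingale measure of small mass can be inserted into another plan at little cost. If such measures could carry a fixed amount of $c^+$, repeated insertion would produce a plan under which $c^+$ is not integrable.

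If $\nu$ has an integrable tail, then by \eqref{eq:uL} all plans in $\Mc(\mu,\nu)$ have the same finite potential, which we call $\Lambda$. Otherwise we put $\Lambda\equiv\infty$. Define
\[
 \Sc:=\big\{\text{martingale measures }\rho:\ \rho^X\le\mu,\ \rho^Y\le\nu,\ L^\rho\le\Lambda\big\}.
\]
Every martingale measure dominated by an element of $\Mc(\mu,\nu)$ belongs to $\Sc$.

\begin{Lemma}\label{lem:insert}
Let $\rho\in\Sc$.
\begin{enumerate}
\item[\rm1.] There is $\P\in\Mc(\mu,\nu)$ with $\rho\le2\P$.
\item[\rm2.] Let $\eps\in(0,1)$, and let $\tau_n\in\Sc$ with $\tau_n(\Omega)\to0$. There are martingale measures $\rho_n\le\rho$ with $(\rho-\rho_n)(\Omega)\to0$ and $(1-\eps)\rho_n+\tau_n\in\Sc$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Put $\mu':=\mu-\rho^X/2$ and $\nu':=\nu-\rho^Y/2$. For each sign, either $u^\pm_{\nu'}\equiv\infty$, or $u^\pm_{\nu'}-u^\pm_{\mu'}=\Lambda-L^\rho/2\ge0$. So $\mu'\preceq\nu'$. If $\mu'$ has finite support, then so has $\mu$, and $\nu$ is integrable because $\Mc(\mu,\nu)\neq\emptyset$. Corollary~\ref{cor:strassen} therefore gives an element of $\Mc(\mu',\nu')$, to which we add $\rho/2$.

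2. Let $f_n:=d\tau_n^X/d\mu$ and $g_n:=d\tau_n^Y/d\nu$. Define $\rho_n$ by keeping in \eqref{eq:two} the triples with
\[
 f_n(x)\vee g_n(a)\vee g_n(b)\le\eps\qquad\text{and}\qquad L^{\tau_n}\le\eps\Lambda\ \text{ on }(a,b).
\]
Then $\rho_n^X$, $\rho_n^Y$ and $L^{\rho_n}$ vanish on $\{f_n>\eps\}$, $\{g_n>\eps\}$ and $\{L^{\tau_n}>\eps\Lambda\}$, respectively. Hence $(1-\eps)\rho_n+\tau_n\in\Sc$.

As $f_n,g_n\to0$ in measure, the $\Xi$-measure of the triples violating the first condition tends to zero. It remains to show that $\Xi$-a.e.\ triple with $a<b$ satisfies the second condition for all large $n$. We may assume that $\Lambda$ is finite. Then $L^{\tau_n}$ is Lipschitz with constant $\tau_n(\Omega)$. Moreover $L^{\tau_n}\le u^\pm_{\tau_n^Y}$, and the right side tends to zero for the sign of an integrable tail of $\nu$. So $L^{\tau_n}\to0$ locally uniformly.

By \eqref{eq:I}, $\Lambda\ge L^\rho>0$ on $(a,b)$ for a.e.\ triple. Thus we only need to consider a neighbourhood of an endpoint at which $\Lambda$ vanishes, say $a$. Such a point is the left endpoint of a component of $\{\Lambda>0\}$, and there are countably many of those. After discarding a null set, we may therefore assume that the non-degenerate triples with this left endpoint have positive $\Xi$-measure. Then there is $\delta>0$ such that
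\[
 \Lambda(z)\ge L^\rho(z)\ge\delta\,(z-a)\qquad\text{for }z\in(a,a+\delta).
\]
On the other hand $L^{\tau_n}(a)\le\Lambda(a)=0$, so $L^{\tau_n}(z)\le\tau_n(\Omega)(z-a)$. Hence $L^{\tau_n}\le\eps\Lambda$ on $(a,a+\delta)$ for large $n$.
\end{proof}

For a measure $\sigma$ on $\Omega$ with $\sigma^X\le\mu$, put
\[
 d^\sigma_\pm(x):=\frac{d\sigma^X}{d\mu}(x)\int(y-x)^\pm\,\sigma_x(dy),\qquad d^\sigma:=d^\sigma_++d^\sigma_- .
\]
These functions are countably additive in $\sigma$, and $\sigma$ is a martingale measure if and only if $d^\sigma_+=d^\sigma_-<\infty$ holds $\mu$-a.e.

\begin{Proposition}\label{prop:UI}
Let $f\ge0$ be Borel with $\P[f]<\infty$ for all $\P\in\Mc(\mu,\nu)$. Let $0\le\sigma_n\le\P_n\in\Mc(\mu,\nu)$ be such that $\sigma_n(\Omega)\to0$ and $d^{\sigma_n}\to0$ in $\mu$-measure. Then $\sigma_n[f]\to0$.
\end{Proposition}

\begin{proof}
We first enlarge $\sigma_n$ to a small martingale measure. By the Borel--Cantelli lemma there are $\lambda_n>0$ with $\sum\lambda_n=1$ and $\sum\lambda_nd^{\P_n}<\infty$ a.e. Then $\bar\P:=\sum\lambda_n\P_n\in\Mc(\mu,\nu)$. Put $e:=d^{\bar\P}_+=d^{\bar\P}_-$. Since $d^{\sigma_n}=0$ a.e.\ on $\{e=0\}$, we have $d^{\sigma_n}/e\to0$ in measure, with the convention $0/0=0$. In particular $N_n:=\{d^{\sigma_n}>e\}$ satisfies $\mu(N_n)\to0$. Define $\tau_n$ by
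\[
 2\tau_n:=\1_{N_n}(X)\,\P_n+\1_{N_n^c}(X)\Big(\sigma_n+\frac{d^{\sigma_n}_-(X)\1_{\{Y>X\}}+d^{\sigma_n}_+(X)\1_{\{Y<X\}}}{e(X)}\;\bar\P\Big).
\]
Outside $N_n$ we have $d^{\tau_n}_+=d^{\tau_n}_-=d^{\sigma_n}/2$. So $\tau_n$ is a martingale measure, and $d^{\tau_n}\to0$ in measure. Also $\tau_n(\Omega)\to0$ and $\sigma_n\le2\tau_n\le\P_n+\bar\P$. Thus $\tau_n\in\Sc$, and it suffices to prove $\tau_n[f]\to0$.

Arguing along subsequences, we may assume that $d^{\tau_n}\to0$ a.e. Then $h:=(1+\sup_nd^{\tau_n})^{-1}$ is a.e.\ positive, and $\int h\,d^{\tau_n}d\mu\to0$. The set
\[
 \Sc_h:=\Big\{\rho\in\Sc:\ \int h(x)\,d^\rho(x)\,\mu(dx)\le1\Big\}
\]
is closed under countable convex combinations, because the last constraint keeps $d^\rho$ finite. By Lemma~\ref{lem:insert}.1, $\rho[f]<\infty$ for all $\rho\in\Sc_h$. These two facts imply $M:=\sup_{\rho\in\Sc_h}\rho[f]<\infty$.

Let $\rho\in\Sc_h$ and $\eps\in(0,1)$, and take $\rho_n$ from Lemma~\ref{lem:insert}.2. Then $(1-\eps)\rho_n+\tau_n\in\Sc_h$ for large $n$, and $\rho_n[f]\to\rho[f]$. Hence
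\[
 \limsup_n\tau_n[f]\le M-(1-\eps)\rho[f].
\]
The right side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(b)}]
Assume that $\P^*:=\P^{\mu,\nu}\in\Mc(\mu,\nu)$. We use the following standard fact. For measures whose marginals are dominated by $\mu$ and $\nu$, weak convergence is preserved under restriction to a Borel rectangle. It follows by approximating the two indicators in $L^1(\mu)$ and $L^1(\nu)$ by continuous functions.

\smallskip
\emph{Case 1: $\P[c^+]<\infty$ for all $\P\in\Mc(\mu,\nu)$.} This includes the case $\mathbf P(c)<\infty$. Fix $\P\in\Mc(\mu,\nu)$, with $\rho_k$, $\rho_k^*$ and $\P^{(k)}$ as in \eqref{eq:rearr}.

We claim that $\mu$-almost all of $\R$ is covered by countably many Borel sets $S$ such that $|Y-X|\1_S(X)$ is uniformly integrable under the measures $\P^{(k)}$. For the parts $\P-\rho_k\le\P$ this holds when $d^\P$ is bounded on $S$. Taking intersections, it remains to find such a cover for the parts $\rho_k^*$.

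Let $S=(s,t]$ with $s,t\in T$, and let $G^k$ be associated with the marginals of $\rho_k$. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:stab},
\[
 \rho_k^*\big[(Y-s)^-\1_S(X)\big]=(G^k_t-G^k_s)(s)\longrightarrow(G_t-G_s)(s)=\P^*\big[(Y-s)^-\1_S(X)\big].
\]
The same holds for $(Y-t)^+$, by evaluating at $t$. Together with weak convergence, this gives uniform integrability. If $\bar x$ is an atom, take also $S=\{\bar x\}$. The function $(Y-\bar x)^+$ is uniformly integrable by (iii), so its integrals over $\{X=\bar x\}$ converge to that under $\P^*$. By the martingale property of $\rho_k^*$ and $\P^*$, so do those of $(Y-\bar x)^-$. The claim follows.

Let $k_j\to\infty$, and let $\sigma_j$ be the restriction of $\P^{(k_j)}$ to $K_j^c$. Then $\sigma_j(\Omega)\le\mu(A_j^c)+\nu(B_j^c)\to0$, and the claim gives $d^{\sigma_j}\to0$ in measure. So $\sigma_j[c^+]\to0$ by Proposition~\ref{prop:UI}. As $(k_j)$ was arbitrary,
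\[
 \eps_j:=\limsup_k\P^{(k)}\big[c^+\1_{K_j^c}\big]\longrightarrow0.
\]
The restriction of $c$ to $K_j$ extends to a bounded continuous function. Hence \eqref{eq:rearr} yields
\[
 \P[c]\le\limsup_k\P^{(k)}[c]\le\P^*[c\1_{K_j}]+\eps_j .
\]
Letting $j\to\infty$ gives $\P[c]\le\P^*[c]$.

\smallskip
\emph{Case 2: $\nu$ has an integrable tail, and $\P[c^+]=\infty$ for some $\P\in\Mc(\mu,\nu)$.} We must show that $\P^*[c]=\infty$. Admissibility, applied to $(\P+\Q)/2$, gives $\Q[c^-]<\infty$ for every $\Q\in\Mc(\mu,\nu)$. Since $\nu$ has an integrable tail, one of $d^\Q_\pm$ is a.e.\ finite for every coupling $\Q$. So $\Mc(\mu,\nu)$ is closed under countable convex combinations, and $M:=\sup_{\Q\in\Mc(\mu,\nu)}\Q[c^-]<\infty$.

Let now $\rho_k$ be the truncations of $\P^*$; they are left-monotone. Put $\tau_k:=\P^*-\rho_k$. Lemma~\ref{lem:insert}.2 gives martingale measures $\sigma_k\le\P$ with $(\P-\sigma_k)(\Omega)\to0$ and $\sigma_k/2+\tau_k\in\Sc$. As $\Lambda=L^{\P^*}$ is finite, the marginals and the potential of $\sigma_k/2$ are dominated by those of $\rho_k$. By \eqref{eq:uL},
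\[
 \rho_k^X-\sigma_k^X/2\ \preceq\ \rho_k^Y-\sigma_k^Y/2 .
\]
So Theorem~\ref{thm:classical} gives a martingale measure $\tilde\rho_k\ge\sigma_k/2$ with the marginals of $\rho_k$. Lemma~\ref{lem:gain} shows that $\tilde\rho_k[c]\le\rho_k[c]$. Since $\tilde\rho_k+\tau_k\in\Mc(\mu,\nu)$, we conclude that
\[
 \P^*[c]\ \ge\ (\tilde\rho_k+\tau_k)[c]\ \ge\ \tfrac12\sigma_k[c^+]-M\ \longrightarrow\ \infty.\qedhere
\]
\end{proof}

We end with examples which show that the statements of Section 3 are sharp.

\begin{Example}[Cauchy laws]
Any two Cauchy laws admit a martingale coupling, by Corollary~\ref{cor:strassen}. Their distribution functions behave like $s/(\pi|z|)$ at $-\infty$, where $s$ is the scale. If the scales agree, $D$ is monotone. By Theorem~\ref{thm:exist}, a left-monotone plan exists exactly when $\nu$ has a strictly larger scale than $\mu$, or has the same scale and a median not exceeding that of $\mu$.
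\end{Example}

\begin{Example}[A finite value need not be attained]\label{ex:non}
Let $\mu$ give mass $2^{-k-2}$ to each of $\pm2^k$, $k\ge0$. Obtain $\nu$ by moving the atoms at $\pm1$ to $0$. The kernel $\P_x=\frac12(\delta_0+\delta_{2x})$ defines $\P\in\Mc(\mu,\nu)$, and $L^\P(z)=D(z)=(|z|\wedge1)/4$. So (ii) fails. With $g(y):=\sqrt{1+y^2}$, let
\[
 c(x,y):=-\frac{g(y)-g(x)-g'(x)(y-x)}{1+e^x}.
\]
Then $c\le0$, $c_{xyy}>0$ and $\P[c]\ge-\int L^\P g''\,dz\ge-\frac12$. By Theorem~\ref{thm:main} there is no optimizer.
\end{Example}

\begin{Example}[The case excluded in Theorem~\ref{thm:main}\,(b)]
Let $\mu$ be as in Example~\ref{ex:non}, let $\nu=\mu$, and let $c(x,y):=e^x(y-x)^2$. The left-monotone plan is $Y=X$, with value $0$. The kernel $\P_x=\frac12\delta_{2x}+\frac14(\delta_{-1}+\delta_1)$ defines an element of $\Mc(\mu,\mu)$ with value $+\infty$.
\end{Example}

\begin{Example}[Admissibility is needed]
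We construct marginals with all moments finite and a smooth $c$ with $c_{xyy}>0$, such that the left-monotone plan $\P^*$ is beaten by a plan $\P$, although $c$ is integrable under both. The mechanism resembles that of Simons \cite{Si77}; see also \cite[Example 1]{CoWa25}.

For even $k\ge0$ put $\xi_k:=(0,3k+\frac12,3k+1)$ and $x_k:=3k+1$. For odd $k$ put $\xi_k:=(3k,3k+2,3k+3)$ and $x_k:=3k+2$. Up to normalization, let
\[
 \P^*:=\sum_{k\ge0}2^{-k/2}\big(\delta_{(3k+1,3k+1)}+\beta_{\xi_k}\big).
\]
This plan is left-monotone. Write $\P^*=\rho'+\rho$, where $\rho'$ is the part on which $X$ is one of the $x_k$. The signed measures $\zeta_k:=(-\frac12)^k(2\delta_{3k}-3\delta_{3k+1}+\delta_{3k+3})$ have zero mass and zero mean, and
\[
 \zeta:=\sum_k\zeta_k=2\delta_0-3\sum_k(-\tfrac12)^k\delta_{3k+1}.
\]
For small $\eps>0$, $\tilde\rho':=\rho'+\eps\sum_k\delta_{x_k}\otimes\zeta_k$ is a martingale measure, and $\rho^Y-\eps\zeta\ge0$. For $z\in[3k,3k+3]$ we have $|u^\pm_\zeta(z)|\le2^{1-k}z$. For the same $z$, the term $\beta_{\xi_j}$ with even $j\in\{k+1,k+2\}$ gives $L^\rho(z)\ge C2^{-k/2}z/(k+1)$, with a constant $C>0$. So $\rho^X\preceq\rho^Y-\eps\zeta$ for small $\eps$. Let $\tilde\rho$ be a martingale measure with these marginals. Then $\P:=\tilde\rho'+\tilde\rho$ has the marginals of $\P^*$.

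Choose a smooth $\psi$ with $\psi(3k)=-(-2)^k$ and $\psi(3k+1)=0$. It is affine on each set $\{3k,3k+1,3k+3\}$. So there are smooth $\varphi,h$, vanishing at the atoms of $\rho^X$, such that
\[
 N(x,y):=\varphi(x)+\psi(y)+h(x)(y-x)
\]
vanishes on each set $\{x_k\}\times\{3k,3k+1,3k+3\}$. Then $N=0$ under $\rho'$ and $\tilde\rho'$, while $N=-\1_{\{Y=0\}}$ under $\rho$ and $\tilde\rho$. Hence $\P[N]-\P^*[N]=2\eps$, and $c:=N+\delta xy^2$ is as required for small $\delta>0$.
\end{Example}

\end{document}
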